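# The $L^2$-torsion function of 3-manifolds for arbitrary coverings and representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Lück showed that the $L^2$-torsion function of every sufficiently large residually finite covering of a 3-manifold is given, up to a bounded error, by the Thurston norm. We prove this for arbitrary deck groups and all real classes, find the optimal error, and determine the manifolds for which it holds. We then replace cohomology classes by arbitrary $n$-dimensional representations. Up to an error independent of both the covering and the representation, the $L^2$-torsion is computed by the twisted Alexander polynomial of a single finite covering. For hyperbolic manifolds it is a proper function of logarithmic growth on the character variety.

## 0. Introduction

The degree of the Alexander polynomial bounds the genus of a knot from below. Its $L^2$-analogue, studied for 3-manifolds in [DFL], turns this bound into an equality. To state the result, call a compact connected oriented 3-manifold $M$ *admissible* if it is irreducible, has empty or toroidal boundary, has infinite fundamental group $\pi$, and is not $S^1\times D^2$.

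A homomorphism $\mu\colon\pi\to G$, a representation $\sigma\colon\pi\to GL_n(\mathbb C)$ and a $\mathrm{Spin}^c$-structure $\mathfrak s$ determine a Hilbert $\mathcal N(G)$-chain complex. If this complex is $L^2$-acyclic and of determinant class, we normalize its $L^2$-torsion by
$$\Theta(M;\mu,\sigma)=\tfrac12\ln|\det\sigma(c_1(\mathfrak s))|-\rho^{(2)}(M,\mathfrak s;\mu,\sigma).$$
This number does not depend on $\mathfrak s$. The $L^2$-torsion function of $\phi\in H^1(M;\mathbb R)$ is obtained from the characters $\sigma=t^\phi$.

For a finite regular covering $N\to M$, let $\alpha_N$ be the projection of $\pi$ onto the virtually abelian group $\pi/\ker(\pi_1(N)\to H_1(N)_f)$. We call $\mu$ *$N$-large* if $\ker\mu\subseteq\ker\alpha_N$.

The main theorem of Friedl and Lück [FL, Theorem 5.1] now reads as follows, where $x_M$ is the Thurston norm. If $M$ is not a closed graph manifold, there is an $N$ such that every rational class $\phi$ admits a constant $D_\phi$ with
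$$\tfrac12x_M(\phi)|\ln t|\le\Theta(M;\mu,t^\phi)\le\tfrac12x_M(\phi)|\ln t|+D_\phi$$
for all $t>0$ and all $N$-large $\mu$ with countable residually finite target.

Independently, Liu [Li1] treated real classes for the universal covering. He also proved convexity up to a correction term for residually finite targets, and bounded the leading coefficient by the volume. That coefficient was studied further in [BFH] and [D2]. A version for $L^2$-Euler characteristics, assuming the Atiyah Conjecture for $G$, is in [FL2]. For non-abelian $\sigma$ and the universal covering, the torsion was studied in [Lü2] and [BR], and Duan [D1] showed that it is defined for all unimodular $\sigma$.

Our first result removes every assumption on $G$ and identifies the error term. Here $\operatorname{vol}(M)$ is the total volume of the hyperbolic pieces.

**Theorem 0.1 (Arbitrary coverings).** *Let $M$ be admissible.*

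1. *Suppose that $M$ is virtually fibered and let $\varepsilon>0$. There is an $N$ such that, for every $N$-large homomorphism $\mu$ to any group and every $\phi\in H^1(M;\mathbb R)$, the torsion is defined and*
$$\tfrac12x_M(\phi)\le\Theta(M;\mu,e^\phi)\le\tfrac12x_M(\phi)+\frac{\operatorname{vol}(M)}{6\pi}+\varepsilon .$$
*The number $\operatorname{vol}(M)/6\pi$ cannot be lowered, and for $\mu=\mathrm{id}$ one can take $\varepsilon=0$. Unless $M$ is a Sol manifold, $\Theta(M;\mu,e^\phi)$ is convex in $\phi$.*
2. *If $M$ is not virtually fibered, then for every $N$ there is an $N$-large $\mu$ with virtually abelian target for which $(M,\mu)$ is not $L^2$-acyclic.*

Our second result extends the estimate from characters to the whole representation variety. Fix a finite set $F\subset\pi$ whose trace functions generate the conjugation invariant regular functions on $\operatorname{Hom}(\pi,GL_n(\mathbb C))$, see [Pr]. Put
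$$\|\sigma\|=\max\bigl(\{1\}\cup\{|\operatorname{tr}\sigma(h)|:h\in F\}\bigr).$$
We write $\|\tau(N;\sigma)\|$ for the largest absolute value of a coefficient of the multivariable twisted Alexander polynomial of $N$, normalized as in Section 2.

**Theorem 0.2 (Arbitrary representations).** *Let $M$ be admissible and not a closed graph manifold, and let $n\ge1$. There are a finite regular covering $N\to M$ and a constant $D>0$ with the following properties. For every $N$-large homomorphism $\mu$ to any group and every $\sigma\colon\pi\to GL_n(\mathbb C)$, the torsion is defined, and:*

1. *The function $\phi\mapsto\Theta(M;\mu,e^\phi\sigma)$ is convex on $H^1(M;\mathbb R)$ and satisfies*
$$\tfrac12x_M\bigl(n\phi+\ln|\det\sigma|\bigr)\le\Theta(M;\mu,e^\phi\sigma)\le\tfrac n2x_M(\phi)+\Theta(M;\mu,\sigma).$$
*In particular, $t\mapsto\rho^{(2)}(M,\mathfrak s;\mu,t^\phi\sigma)$ has degree $-n\,x_M(\phi)$.*
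2. *We have*
$$\Bigl|\Theta(M;\mu,\sigma)-\frac{\ln\|\tau(N;\sigma)\|}{[N:M]}\Bigr|\le D .$$
3. *If $M$ is hyperbolic of finite volume, then*
$$D^{-1}\ln\|\sigma\|-D\le\Theta(M;\mu,\sigma)\le D\ln\|\sigma\|+D .$$

Consider a family $\sigma_z$ of representations that is meromorphic at $z=0$. By (2) there is a rational number $d(\sigma_\bullet)$, the same for all $N$-large $\mu$, such that
$$\Theta(M;\mu,\sigma_z)=d(\sigma_\bullet)\ln(1/|z|)+O(1).$$
For $\sigma_z=z^\phi$ it equals $\frac12x_M(\phi)$. For hyperbolic $M$, part (3) says that $d(\sigma_\bullet)>0$ exactly when some trace has a pole. This extends the non-degeneracy of the Thurston norm to every rank. Parts (2) and (3) also show that $\tau(N;\sigma)$ defines a proper map on the $SL_n(\mathbb C)$-character variety, so it determines the character up to finitely many choices.

For $n=1$ the number $d(\sigma_\bullet)$ depends only on the orders at $z=0$ of the functions $\sigma_z(h)$. One might hope for a formula of this kind in every rank. There is none.

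**Theorem 0.3.** *There are a hyperbolic 3-manifold and meromorphic families $\sigma_z,\sigma'_z\colon\pi\to GL_2(\mathbb C)$ such that, for every $h\in\pi$, the eigenvalues of $\sigma_z(h)$ and $\sigma'_z(h)$ have the same orders at $z=0$, but $d(\sigma_\bullet)\ne d(\sigma'_\bullet)$.*

The proofs in [FL] and [Li1] approximate $G$ by virtually abelian groups. This is not available for general $G$, where even the Determinant Conjecture fails [OA]. We use instead Brown's subharmonicity of the Fuglede–Kadison determinant [Br]. The passage from fibered to quasi-fibered classes follows [FL]. Theorem 0.2 (2) rests on Kielak's theorem on Novikov rings of RFRS groups [Ki], combined with elimination over the Linnell skew field. For (3) we isolate periodic orbits by twisted zeta functions and conjugacy separability, a device used by Liu in [Li2].

The covering needed for Theorem 0.2 (1) is independent of $n$. In (2) and (3), both $N$ and $D$ depend on $n$, and we give no bound for them.

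**Conventions and notation.** We write $A_f$ for an abelian group $A$ modulo torsion, and $\delta_\sigma=\ln|\det\sigma|\in H^1(M;\mathbb R)$. Seifert and Sol manifolds count as graph manifolds. Restrictions of $\mu$, $\sigma$ and $\phi$ to subgroups keep their names. A statement holds for *sufficiently large* $\mu$ if, for some $N$, it holds for all $N$-large $\mu$. Finitely many such statements hold simultaneously, since we can pass to a common covering.

## 1. Review of the twisted $L^2$-torsion and the Thurston norm

### 1.1. Determinants

For a square matrix $A$ over $\mathcal N(G)$ put
$$\Delta(A)=\lim_{\eta\searrow0}\tfrac12\operatorname{tr}_{\mathcal N(G)}\ln(A^*A+\eta)\in[-\infty,\infty).$$
This is finite exactly when $A$ is a weak isomorphism of determinant class, and it is then the logarithm of the Fuglede–Kadison determinant. It is additive for products and for block triangular matrices. It is unchanged by induction, and restriction to a subgroup of index $k$ multiplies it by $k$. See [Lü1, Section 3.2]. We may therefore always assume that $\mu$ is surjective.

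For $A$ over $\mathbb C\pi$ or $\ell^1(\pi)$, write $\Delta_\mu(A)=\Delta(\mu(A))$. For $A$ over $\mathbb C\pi$, let $A^\sigma$ be the result of the substitution $h\mapsto\sigma(h)h\in M_n(\mathbb C\pi)$.

### 1.2. The twisted $L^2$-torsion

As in [FL, Section 1], a $\mathrm{Spin}^c$-structure specifies lifts of the cells of $M$, and hence boundary matrices $\partial_p$ over $\mathbb Z\pi$. Let $L_p(\sigma)$ be the combinatorial Laplacians of the complex with differentials $\partial_p^\sigma$. They are matrices over $\mathbb C\pi$ whose sizes and supports are bounded in terms of $M$ and $n$. The torsion is defined when all $\Delta_\mu(L_p(\sigma))$ are finite, and then
$$\rho^{(2)}(M,\mathfrak s;\mu,\sigma)=-\tfrac12\sum_p(-1)^pp\,\Delta_\mu(L_p(\sigma)).\tag{1.1}$$
Replacing $\mathfrak s$ by $h\mathfrak s$ adds $\delta_\sigma(h)$ to this number and $2h$ to $c_1(\mathfrak s)$. So $\Theta$ is independent of $\mathfrak s$.

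If $p\colon N\to M$ is a finite regular covering with $\ker\mu\subseteq\pi_1(N)$, then
$$\Theta(N;\mu,\sigma)=[N:M]\,\Theta(M;\mu,\sigma),\tag{1.2}$$
and one side is defined if the other is. This follows from the restriction formula and $p_*c_1(p^*\mathfrak s)=[N:M]c_1(\mathfrak s)$. The base changes by $\sigma$ of coset representatives cancel because $\chi(M)=0$.

By [LS] we have $\Theta(M;\mathrm{id},1)=\operatorname{vol}(M)/6\pi$.

### 1.3. The Thurston norm and virtual fibering

The fibered classes are the rational points of finitely many open cones, on each of which $x_M$ is linear [Th]. For finite coverings, $x_N(\phi)=[N:M]x_M(\phi)$ by [Ga, Corollary 6.13].

If an admissible $M$ is not a closed graph manifold, then $\pi$ is virtually RFRS and $M$ is virtually fibered. This is due to Agol, Liu, Przytycki and Wise; see [AFW].

**Lemma 1.1.** *Let $M$ be admissible and virtually fibered. There is a fibered finite regular covering $N$ such that every real class pulled back from $M$ lies in the closure of a fibered cone of $N$. Unless $M$ is a Sol manifold, we can arrange $b_1(N)\ge2$. These properties pass to further finite coverings.*

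*Proof.* In the virtually RFRS case the first assertion is Agol's theorem [Ag], in the form used in the proof of [FL, Theorem 5.1]. In a fibered graph manifold the fibered classes are dense. Indeed, in a torus bundle all non-zero rational classes are fibered, and otherwise a rational class is fibered exactly when it is non-zero on the regular fibers of all Seifert pieces [EN, Theorem 4.2]. For virtual Betti numbers see [AFW]. $\square$

## 2. Calculating the twisted $L^2$-torsion

For residually finite groups, the convexity in the next lemma is due to Liu [Li1]. The general case addresses questions in [Lü2, Section 10].

**Lemma 2.1 (Convexity of determinants).** *Let $G$ be any group and let $A$ be an $m\times m$ matrix over $\mathbb CG$. The function $f(\phi)=\Delta(A^{e^\phi})$ on $\operatorname{Hom}(G,\mathbb R)$ is either identically $-\infty$, or finite and convex. In the second case*
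$$|f(\phi)-f(0)|\le m\max_{h\in\operatorname{supp}A}|\phi(h)|.$$

*Proof.* Since $A$ may be replaced by any of its twists, it suffices to consider a line through the origin. For $\zeta\in\mathbb C$ let $B=B(\zeta)$ be the twist of $A$ by $e^{\zeta\phi}$, and let $\dot B$ be its complex derivative. Differentiating under the trace, and using $1-B(B^*B+\eta)^{-1}B^*=\eta(BB^*+\eta)^{-1}$, gives
$$\partial\bar\partial\operatorname{tr}\ln(B^*B+\eta)=\eta\operatorname{tr}\bigl((B^*B+\eta)^{-1}\dot B^*(BB^*+\eta)^{-1}\dot B\bigr)\ge0 .$$
Thus $\Delta(B(\zeta))$ is a decreasing limit of subharmonic functions.

It is independent of $\operatorname{Im}\zeta$, because twisting by a unitary character is conjugation by a unitary operator. Hence $s\mapsto f(s\phi)$ is finite and convex, or identically $-\infty$. Finally,
$$f(s\phi)\le m\ln\|B(s)\|\le m|s|\max_{\operatorname{supp}A}|\phi|+\text{const},$$
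which bounds the slopes of this convex function. $\square$

For the rest of this section let $N$ be admissible, let $\Pi=\pi_1(N)$, and let $\psi$ be a primitive fibered class. Put $\kappa=2$ if $N$ is closed and $\kappa=1$ otherwise.

**Theorem 2.2 (Fibered manifolds).** *Let $g\in\Pi$ satisfy $\psi(g)=1$. There are a square matrix $A$ over $\mathbb Z\Pi$, supported in $\psi^{-1}(1)$, and classes $b,e_\psi\in H_1(N;\mathbb Q)$ with the following properties. Let $\sigma\colon\Pi\to GL_n(\mathbb C)$ be arbitrary, and let $\mu$ be any homomorphism whose kernel maps trivially to $H_1(N)_f$.*

1. *The torsion is defined. If $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $\sigma(g)$, then*
$$\Theta(N;\mu,\sigma)=\Delta_\mu(1-A^\sigma)-\kappa\sum_i\max\{0,\ln|\lambda_i|\}+\delta_\sigma(b).$$
2. *We have $\phi(e_\psi)=x_N(\phi)$ on the closure of the fibered cone of $\psi$. For all sufficiently large $s$,*
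$$\Theta(N;\mu,e^{s\psi}\sigma)=\tfrac n2\,s\,x_N(\psi)+\tfrac12\delta_\sigma(e_\psi).$$

*Proof.* Model the fiber $\Sigma$ by a wedge of circles, with one 2-cell attached in the closed case. The automorphism $h\mapsto g^{-1}hg$ of $\pi_1(\Sigma)$ is induced by an automorphism of the free group on these circles. In the closed case we can assume that it fixes the surface relator: represent the monodromy by a homeomorphism fixing a disk, and push that disk along a suitable loop.

Let $J$ be the Fox Jacobian of this automorphism, viewed over $\mathbb Z\Pi$, and put $A=gJ$. By Nielsen's theorem and the chain rule, $A$ is a product of elementary matrices and monomial matrices with entries in $\pm\Pi$. Hence there is an $a\in H_1(N)$ with $\Delta_\mu(A^\sigma)=\delta_\sigma(a)$ for all $\mu$ and $\sigma$. The inverse of $A$ is supported in $\psi^{-1}(-1)$.

Let $\phi$ be close to $\psi$, let $s$ be large, and put $\sigma'=e^{s\phi}\sigma$. Then $\mu((A^{-1})^{\sigma'})$ has norm less than one. Its positive powers have trace zero, since $\phi$ factors through $\mu$ and is negative on their supports. The power series of the logarithm gives
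$$\Delta_\mu(1-A^{\sigma'})=\Delta_\mu(A^{\sigma'})=\delta_{\sigma'}(a).\tag{2.1}$$
By Lemma 2.1, $\Delta_\mu(1-A^\sigma)$ is finite as well.

The chain complex of the mapping torus of our model is the mapping cone of a chain map given by $1-g$ in degree zero, $1-A$ in degree one and, in the closed case, $1-g$ in degree two. The mapping torus is simple homotopy equivalent to $N$, because $\operatorname{Wh}(\Pi)=0$ by Waldhausen's theorem.

Since $\mu(g)$ has infinite order, triangularizing $\sigma(g)$ gives $\Delta_\mu(1-g^\sigma)=\sum_i\max\{0,\ln|\lambda_i|\}$. Now (1) follows from the sum formula and homotopy invariance [Lü1, Theorem 3.35]. The class $b$ accounts for the lifts of cells and the normalization of $\Theta$.

Put $e_\psi=2(a-\kappa[g]+b)$. By (1) and (2.1), $\Theta(N;\mu,\sigma')=\frac12\delta_{\sigma'}(e_\psi)$ for large $s$. For rational fibered $\phi$ and large $s$, one knows that $\Theta(N;\mathrm{id},e^{s\phi})=\frac s2x_N(\phi)$; see [DFL, Theorem 8.5] and, for the normalization, [FL, Section 4]. So $\phi(e_\psi)=x_N(\phi)$ near $\psi$. By linearity this holds on the closed cone, which proves (2). $\square$

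Let $\tau(N,\mathfrak s;\sigma)$ be the Reidemeister torsion of the $\sigma$-twisted complex over the quotient field of $\mathbb C[H_1(N)_f]$. Our convention is that, up to a factor $\pm\det\sigma(h)\,h^n$ with $h$ independent of $\sigma$, it equals
$$\frac{\det(1-A^\sigma)}{\det(1-g^\sigma)^\kappa}.\tag{2.2}$$

**Lemma 2.3 (The twisted Alexander polynomial).** *Suppose $b_1(N)\ge2$ and fix $n$. Then $\tau(N,\mathfrak s;\sigma)$ is a Laurent polynomial supported in a fixed finite set, and its coefficients are conjugation invariant regular functions of $\sigma$. Let $\|\tau(N;\sigma)\|$ be their largest absolute value, multiplied by $|\det\sigma(c_1(\mathfrak s))|^{1/2}$. For the projection $\mathrm{pr}\colon\Pi\to H_1(N)_f$, the difference*
$$\Theta(N;\mathrm{pr},\sigma)-\ln\|\tau(N;\sigma)\|$$
*is bounded independently of $\sigma$.*

*Proof.* Polynomiality is well known, compare [FKK]. To see it here, choose $g,g'\in\psi^{-1}(1)$ linearly independent in $H_1(N)_f$. The two resulting denominators in (2.2) are coprime.

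The monomials of (2.2) therefore have $\psi$-degree between zero and the size of $A^\sigma$. Expanding the inverse of the denominator as a power series in $g$ proves the assertions on the support and the coefficients.

Over a free abelian group the Fuglede–Kadison determinant is the Mahler measure of the ordinary determinant. For polynomials with support in a fixed finite set, Mahler's inequalities compare this measure with the largest coefficient up to a bounded factor. $\square$

## 3. Lower and upper bounds

The correction term in Theorem 2.2 (1) is concave in $\phi$. The freedom in the choice of $g$ lets us move its corners.

**Lemma 3.1 (Convexity of the torsion).** *In the situation of Theorem 2.2, suppose $b_1(N)\ge2$. Then $f(\phi)=\Theta(N;\mu,e^\phi\sigma)$ is convex on $H^1(N;\mathbb R)$.*

*Proof.* By Theorem 2.2 (1) and Lemma 2.1, $f$ is continuous, and it is locally convex away from the hyperplanes $\phi(g)=-\ln|\lambda_i|$. The same holds for a second element $g'\in\psi^{-1}(1)$, which we choose linearly independent of $g$ in homology.

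Hence $f$ is locally convex outside finitely many affine subspaces of codimension two. It is convex on every segment missing these subspaces. Such segments are dense among all segments, so continuity finishes the proof. $\square$

**Theorem 3.2 (Lower and upper bounds).** *Let $M$ be admissible and virtually fibered, let $N$ be as in Lemma 1.1, and let $\mu$ be $N$-large. If $M$ is not a Sol manifold, then Theorem 0.2 (1) holds for all $n$ and $\sigma$. If $M$ is a Sol manifold, its two inequalities hold for the trivial one-dimensional $\sigma$.*

*Proof.* The torsion is defined by Theorem 2.2 and (1.2). Suppose first that $b_1(N)\ge2$, and let $f$ be the convex function of Lemma 3.1. For a primitive fibered class $\psi$, the function
$$s\longmapsto f(s\psi)-\tfrac n2\,s\,x_N(\psi)$$
is convex and equals $\frac12\delta_\sigma(e_\psi)$ for large $s$. So it is non-increasing, and
$$f(0)\ge\tfrac12\delta_\sigma(e_\psi),\qquad f(s\psi)\le f(0)+\tfrac n2x_N(s\psi)\quad(s\ge0).$$

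The class $\delta_\sigma$ is pulled back from $M$. Choosing $\psi$ in a fibered cone whose closure contains it gives $f(0)\ge\frac12x_N(\delta_\sigma)$. Applied to $e^\phi\sigma$, this is the lower bound on $N$. The second inequality extends by continuity to the closures of the fibered cones, and hence to all classes pulled back from $M$. Now divide by $[N:M]$.

In the Sol case $N$ is a torus bundle with $b_1(N)=1$ and $x_N=0$, and $A$ has size two. Let $u(s)=\Delta_\mu(1-e^sA)$. This function is convex. By the power series argument for (2.1), it equals $0$ for $s\ll0$ and $2s$ for $s\gg0$. Therefore
$$2\max\{0,s\}\le u(s)\le u(0)+2\max\{0,s\}.$$
By Theorem 2.2 we have $\psi(b)=0$ and $\Theta(N;\mu,e^{s\psi})=u(s)-2\max\{0,s\}$. The claim follows. $\square$

The remaining constant is controlled by upper semicontinuity, as in Lê's bound on torsion growth [Lê].

**Lemma 3.3.** *Let $M$ be admissible and virtually fibered, and let $\varepsilon>0$. Then $\Theta(M;\mu,1)\le\operatorname{vol}(M)/6\pi+\varepsilon$ for sufficiently large $\mu$.*

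*Proof.* Take a fibered finite regular covering $N$ and put $B=1-A$. For $N$-large $\mu$ we have $[N:M]\Theta(M;\mu,1)=\Delta_\mu(B)$.

The spectra of all $\mu(B^*B)$ lie in one interval $[0,c]$. Approximating $\ln(x+\eta)$ from above, for small $\eta$, we find a real polynomial $P$ with $P\ge\ln$ on $(0,c]$ and
$$\operatorname{tr}P(B^*B)\le2\Delta_{\mathrm{id}}(B)+2\varepsilon.$$
As $\pi$ is residually finite, a sufficiently large $\mu$ kills no non-trivial element in the support of $P(B^*B)$. Then
$$2\Delta_\mu(B)\le\operatorname{tr}\mu(P(B^*B))=\operatorname{tr}P(B^*B).$$
It remains to use $\Theta(M;\mathrm{id},1)=\operatorname{vol}(M)/6\pi$. $\square$

## 4. Comparing coverings

In this section $M$ is admissible and not a closed graph manifold. Fix a size and a finite subset of $\pi$. Let $\mathcal M$ be the finite-dimensional space of square matrices over $\mathbb C\pi$ of this size with support in this set.

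**Theorem 4.1 (Uniform comparison).** *There are $N$ and $C$ such that, for every $N$-large $\mu$ and every $A\in\mathcal M$ that is a weak isomorphism over $\mathcal N(\pi)$, the number $\Delta_\mu(A)$ is finite and*
$$|\Delta_\mu(A)-\Delta_{\mathrm{id}}(A)|\le C.$$

The point is that $C$ remains valid as $A$ approaches the singular matrices. We use the following two known results.

* The group $\pi$ satisfies the Atiyah Conjecture over $\mathbb C$, see [FL2] and [KiL]. Thus the division closure $\mathcal D=\mathcal D(\pi)$ of $\mathbb C\pi$ in the algebra of affiliated operators is a skew field. A square matrix over $\mathbb C\pi$ is invertible over $\mathcal D$ exactly when it is a weak isomorphism. Every element of $\mathcal D$ is an entry of the inverse of such a matrix, and the set of these matrices determines $\mathcal D$ as a $\mathbb C\pi$-ring [Co, Chapter 4]. The same holds for subgroups of finite index.
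* If a square matrix over the complex group ring of a finitely generated RFRS group is invertible over this skew field, then its restriction to some subgroup $H$ of finite index is invertible over the Novikov ring $\widehat{\mathbb CH}^{\psi}$ for some $\psi\colon H\to\mathbb R$. This is Kielak's theorem [Ki]; for arbitrary coefficient fields see [OS, Theorem 7.1 and its proof].

Let $H$ be normal of finite index $k$ in $\pi$, and let $\psi\colon H\to\mathbb R$ be a homomorphism. Restriction to $H$ followed by twisting with $e^\psi$ is a ring homomorphism $\mathbb C\pi\to M_k(\mathbb CH)$, which we write as $A\mapsto A'$. Put $\Delta'_\mu(A)=\frac1k\Delta_\mu(A')$. By Lemma 2.1, for sufficiently large $\mu$,
$$\Delta'_\mu(A)=\Delta_\mu(A)+O(1).\tag{4.1}$$
Here one side is finite if the other is. The constant depends only on $H$, $\psi$ and a bound for the size and support of $A$.

**Lemma 4.2 (Local bounds).** *Let $B\in\mathcal M$ be invertible over $\mathcal D$.*

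1. *There are $H$ and $\psi$ such that $B'$ is invertible over $\ell^1(H)$.*
2. *There are a neighborhood $U$ of $B$ in $\mathcal M$, a covering $N$ and a constant $C$ such that $|\Delta_\mu(A)|\le C$ for all $A\in U$ and all $N$-large $\mu$.*
3. *The map $A\mapsto A'$ extends to a ring homomorphism $\mathcal E\to M_k(\ell^1(H))$, where $\mathcal E\subseteq\mathcal D$ is generated by $\mathbb C\pi$ and the entries of $B^{-1}$.*

*Proof.* (1) Apply Kielak's theorem to an RFRS subgroup of finite index, and shrink $H$ to make it normal in $\pi$. Truncating the Novikov inverse gives a matrix $E$ over $\mathbb CH$ such that $1-E\,B|_H$ and $1-B|_H\,E$ are supported where $\psi>0$. Replace $\psi$ by a large negative multiple. The twists of these two matrices then have $\ell^1$-norm less than one, so $B'$ is invertible.

(2) For $A$ near $B$, both $A'$ and its inverse have bounded $\ell^1$-norm. This bounds the operator norms of their images under every $\mu$. Now use (4.1).

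(3) By (2), applied to $H$, a square matrix over $\mathbb CH$ is invertible over $\mathcal D(H)$ exactly when its $\Delta_{\mathrm{id}}$ is finite. By Lemma 2.1 this condition is invariant under twisting with $e^{\pm\psi}$. Hence twisting extends to an automorphism of $\mathcal D(H)$. Composing with the restriction $\mathcal D\to M_k(\mathcal D(H))$ extends $A\mapsto A'$ to $\mathcal D$. This extension sends $B^{-1}$ to $(B')^{-1}$, whose entries lie in $\ell^1(H)$. $\square$

By (3), $\Delta'_\mu$ is defined for square matrices over $\mathcal E$. It is additive for products and block triangular matrices. This lets us use identities from $\mathcal D$ for an arbitrary group $G$.

*Proof of Theorem 4.1.* We begin with the following claim.

**Claim.** Every irreducible closed subvariety $Y\subseteq\mathcal M$ has a non-empty Zariski open subset $Y_0$ with one of these properties:

* no element of $Y_0$ is invertible over $\mathcal D$;
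* there are $f\colon Y_0\to\mathbb R$, $N$ and $C$ with $|\Delta_\mu(y)-f(y)|\le C$ for all $y\in Y_0$ and all $N$-large $\mu$.

The ring $\mathcal R=\mathcal D\otimes_{\mathbb C}\mathbb C[Y]$ is Noetherian. A non-zero element of $\mathcal R$ takes non-zero values in $\mathcal D$ on a dense Zariski open subset of $Y$. So $\mathcal R$ is a domain, and hence an Ore domain.

Gaussian elimination applied to the tautological matrix $\mathbf A$ over $\mathcal R$ gives
$$F_r\cdots F_1\mathbf A=T.\tag{4.2}$$
Here $T$ is triangular, and each $F_i$ is a permutation matrix or a triangular matrix with non-zero diagonal entries. Let $Y_0$ be the set where all the non-zero diagonal entries in question take non-zero values. If $T$ has a zero on its diagonal, the first alternative holds. Assume that it has none.

Choose $\mathbb C$-linearly independent $d_1,\dots,d_l\in\mathcal D$ such that each entry of $T$ and of the $F_i$ has the form $p=\sum_jd_j\otimes p_j$ with $p_j\in\mathbb C[Y]$. Write $d_j$ as an entry of $B_j^{-1}$, with $B_j$ over $\mathbb C\pi$. Apply Lemma 4.2 to $B=\bigoplus_jB_j$ to obtain $\mathcal E$ and $\Delta'_\mu$.

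For $c\in\mathbb C^l$ we have $d(c):=\sum_jc_jd_j=u(c)B^{-1}v$, where $v$ is a constant column and the complex row $u(c)$ is linear in $c$. Over $\mathcal E$ there is a factorization
$$Z(c):=\begin{pmatrix}B&v\\u(c)&0\end{pmatrix}
=\begin{pmatrix}1&0\\u(c)B^{-1}&1\end{pmatrix}\begin{pmatrix}B&v\\0&-d(c)\end{pmatrix}.$$
For $c$ in the unit sphere, the $Z(c)$ form a compact family of matrices over $\mathbb C\pi$ with bounded support, all invertible over $\mathcal D$. By Lemma 4.2 (2), compactness and (4.1), the number
$$\Delta'_\mu(d(c))=\Delta'_\mu(Z(c))-\Delta'_\mu(B)$$
is bounded, uniformly in these $c$ and in all sufficiently large $\mu$.

By homogeneity, each diagonal entry $p$ of the triangular matrices in (4.2) therefore satisfies
$$\Delta'_\mu(p(y))=\ln\max_j|p_j(y)|+O(1)\qquad(y\in Y_0).$$
The first term on the right does not involve $\mu$. Evaluate (4.2) at $y$, apply $\Delta'_\mu$, and use (4.1). This proves the claim.

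By Noetherian induction, finitely many sets $Y_0$ cover $\mathcal M$. Take a common covering $N$ and the largest of the constants. Since the identity is $N$-large, the theorem follows. $\square$

**Corollary 4.3.** *Fix $n$. There is a finite regular covering $N_0\to M$ such that Theorem 0.2 (2) holds for every finite regular covering $N\to M$ that factors through $N_0$, with $D$ depending on $N$.*

*Proof.* By Theorem 3.2 the Laplacians $L_p(\sigma)$ are weak isomorphisms. Theorem 4.1 and (1.1) give an $N_0$ such that $\Theta(M;\mu,\sigma)-\Theta(M;\mathrm{id},\sigma)$ is bounded, uniformly in $\sigma$ and in $N_0$-large $\mu$. We may assume that $N_0$ is as in Lemma 1.1.

This bound applies in particular to $\mu=\alpha_N$. By (1.2), $[N:M]\,\Theta(M;\alpha_N,\sigma)=\Theta(N;\mathrm{pr},\sigma)$. Now use Lemma 2.3. $\square$

## 5. Growth on the character variety

Let $M$ be hyperbolic of finite volume. Fix $n$, let $N$ be as in Corollary 4.3, and use the notation $\Pi,\psi,g,A$ of Section 2.

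The monodromy of $\psi$ is pseudo-Anosov. The group $\Pi$ acts on the universal covering $\Omega$ of the interior of the fiber, by lifts of powers of the monodromy. In the invariant singular flat structure, $h\in\Pi$ stretches the horizontal direction by $\lambda^{\psi(h)}$ and the vertical direction by $\lambda^{-\psi(h)}$, where $\lambda>1$.

**Lemma 5.1.** *The group $\Pi$ is generated by a submonoid $\mathcal S$ such that every $h\in\mathcal S\setminus\{1\}$ satisfies $\psi(h)>0$ and fixes a non-singular point of $\Omega$.*

*Proof.* Consider closed rectangles in the non-singular part of $\Omega$, with horizontal and vertical sides. Write $R\preceq R'$ if they have a common subrectangle of full width in $R$ and full height in $R'$. This relation is transitive and $\Pi$-invariant.

For any $R,R'$ there is an $h$ with $R\preceq hR'$. Indeed, $g^mR'$ is arbitrarily long and thin for large $m$. Since the horizontal foliation of the fiber is minimal, a translate of it by the fiber group crosses $R$.

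Fix $R$ and put $\mathcal S=\{h:R\preceq hR\}$. This is a monoid. An element of $\mathcal S$ maps a vertical strip of $R$ affinely onto a horizontal strip of $R$. So it has a fixed point in $R$, and it is trivial or satisfies $\psi(h)>0$.

Let $\Pi_0$ be the subgroup generated by $\mathcal S$. To a rectangle $R'$ assign the coset $c(R')=h\Pi_0$, where $R'\preceq hR$. This is well defined: if $h_0R\preceq R'$, then every such $h$ lies in $h_0\mathcal S$. The map $c$ is equivariant, and $R'\preceq R''$ implies $c(R')=c(R'')$.

If $R'\subseteq R''$, extend $R'$ to a horizontal strip of $R''$. This strip lies above both rectangles for $\preceq$, so $c(R')=c(R'')$. Thus rectangles with overlapping interiors have the same coset. The non-singular part of $\Omega$ is connected, so $c$ is constant. Equivariance gives $\Pi_0=\Pi$. $\square$

Abbreviate $\Theta(\sigma)=\Theta(M;\mathrm{id},\sigma)$, which is non-negative by Theorem 3.2. Call a complex function $u$ on $\operatorname{Hom}(\pi,GL_n(\mathbb C))$ *tame* if $\ln|u|\le C(1+\Theta)$ for some $C$. The tame functions form a $\mathbb C$-algebra.

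**Theorem 5.2.** *For every $h\in\pi$ the function $\sigma\mapsto\operatorname{tr}\sigma(h)$ is tame.*

*Proof.* The Thurston norm of $M$ is a norm, and $x_M(\delta_\sigma)\le2\Theta(\sigma)$. Hence all functions $\det\sigma(h)^{\pm1}$ are tame. By Corollary 4.3, so are the coefficients of $\tau(N',\mathfrak s;\sigma)$ for every finite regular covering $N'\to M$ factoring through $N$.

First let $h\in\mathcal S\setminus\{1\}$ and $m=\psi(h)$. In the free abelian group on the conjugacy classes of $\Pi$, consider the generalized Lefschetz number
$$\Lambda_m=\kappa[g^m]-[\operatorname{tr}A^m].$$
By the Reidemeister trace formula [Ji, Section 1], the coefficient of $[h]$ is the total index of those fixed points of the $m$-th power of the monodromy that lift to fixed points of conjugates of $h$.

The element $h$ has only one fixed point in the metric completion of $\Omega$. Otherwise it would preserve a geodesic segment while rescaling its horizontal and vertical lengths. So the points in question form one non-singular periodic orbit, and they all have the same index $\pm1$. The coefficient of $[h]$ is therefore non-zero.

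The group $\Pi$ is conjugacy separable [HWZ]. Choose $N'$ as above such that, in $\Phi=\Pi/\pi_1(N')$, the class of $h$ differs from all other classes occurring in $\Lambda_m$. For an irreducible representation $\theta$ of $\Phi$ put
$$\zeta_\theta(z)=\frac{\det(1-z(\theta\otimes\sigma)(A))}{\det(1-z(\theta\otimes\sigma)(g))^\kappa}
=\exp\sum_{j\ge1}\frac{z^j}{j}\operatorname{tr}(\theta\otimes\sigma)(\Lambda_j).$$
This is a specialization of (2.2). By Lemma 2.3 it is a polynomial, with constant term one.

The product $\prod_\theta\zeta_\theta^{\dim\theta}$ is the same expression for the regular representation of $\Phi$. Up to a factor $\pm z^i\det\sigma(h_0)$ with fixed $i$ and $h_0$, it is therefore the specialization of $\tau(N',\mathfrak s;\sigma)$ along $\psi$. So its coefficients are tame.

Each reciprocal root of $\zeta_\theta$ is a reciprocal root of this product. Its absolute value is thus at most one plus the largest absolute value of a coefficient of the product. Since $-\operatorname{tr}(\theta\otimes\sigma)(\Lambda_m)$ is the sum of the $m$-th powers of boundedly many such roots, it is tame.

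Now write the indicator function of the class of $h$ in $\Phi$ as a linear combination of irreducible characters. This expresses a non-zero multiple of $\operatorname{tr}\sigma(h)$ as a linear combination of tame functions. So the theorem holds for $h\in\mathcal S$.

For $h\in\mathcal S$, the Cayley–Hamilton theorem writes $\sigma(h)^{-1}$ as a polynomial in $\sigma(h)$ with tame coefficients. By Lemma 5.1, the trace of any element of $\Pi$ is then a combination of traces of elements of $\mathcal S$ with tame coefficients, so it is tame.

Finally, any $h\in\pi$ has a power $h^k\in\Pi$. The characteristic polynomial of $\sigma(h^k)$ has tame coefficients. This bounds the eigenvalues of $\sigma(h)$ as required. $\square$

## 6. Proofs of the main theorems

*Proof of Theorem 0.2.* Parts (1) and (2) are Theorem 3.2 and Corollary 4.3. By (2), it suffices to prove (3) for $\mu=\mathrm{id}$, after enlarging $D$.

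The lower bound is Theorem 5.2 applied to the elements of $F$. For the upper bound, the coefficients of $\tau(N,\mathfrak s;\sigma)$ and the function $\det\sigma(c_1(\mathfrak s))$ are invariant regular functions of $\sigma$. They are therefore polynomials in the traces of the elements of $F$, and (2) applies. $\square$

*Proof of Theorem 0.1.* (1) Combine Theorem 3.2 for trivial $\sigma$ with Lemma 3.3. The identity is $N$-large for every $N$, and $\Theta(M;\mathrm{id},1)=\operatorname{vol}(M)/6\pi$. This gives both the optimality and the assertion about $\varepsilon=0$.

(2) If $M$ is not virtually fibered, it is a closed graph manifold that is not covered by a torus bundle. Given $N$, choose a finite regular covering $N'\to M$ factoring through $N$ that has one of the following forms; see [AFW] and [KaL, Lemma 2.1]:

* a circle bundle over a closed oriented surface of genus at least two;
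* a union along tori of products $\Sigma\times S^1$, with each $\Sigma$ of genus at least two.

Some circle fiber is trivial in $H_1(N')_f$. Otherwise some rational class would be non-zero on all circle fibers, and $N'$ would be fibered [EN, Theorem 4.2].

Take homology with coefficients in the quotient field of $\mathbb C[H_1(N')_f]$. On the piece $X$ containing this fiber, the coefficient system is pulled back from the base $\Sigma$. The map $H_1(\Sigma)\to H_1(\Sigma,\partial\Sigma)$ has rank at least
$$-\chi(\Sigma)-\#\pi_0(\partial\Sigma)=2\operatorname{genus}(\Sigma)-2>0.$$
As $H_1(X)\to H_1(\Sigma)$ is onto, the map $H_1(X)\to H_1(X,\partial X)$ is non-zero. It factors through $H_1(N')$, so $H_1(N')\ne0$. By [Lü1, Lemma 1.34] and restriction, $(M,\alpha_{N'})$ is not $L^2$-acyclic. $\square$

*Proof of Theorem 0.3.* **The manifold.** Let $P$ be the right-angled ideal cuboctahedron with its cusps truncated. Let $Q$ be its double along the eight triangles. The six squares double to surfaces $S_1,\dots,S_6\subset\partial Q$. The double $M$ of $Q$ along $S=\bigcup_aS_a$ is hyperbolic of finite volume.

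The triangles correspond to the faces of an octahedron; color them black and white in checkerboard fashion. The six squares then correspond, by adjacency, to the six pairs of black triangles, and likewise for white. Let $\phi\in H^1(M;\mathbb Z)$ be the pullback, under the folding map $M\to Q$, of the class dual to the black triangles. These are cooriented from the first copy of $P$ to the second.

**The representations.** Choose $C_1,\dots,C_6\in SL_2(\mathbb C)$ such that the lines $\ell_a=\mathbb C\,C_ae_1$ are distinct. Glue the trivial $\mathbb C^2$-bundles on the two copies of $Q$ along $S_a$ by
$$J_a=C_a\begin{pmatrix}0&w^{-1}\\-w&0\end{pmatrix}C_a^{-1}.$$
This defines a representation $\beta_w\colon\pi\to SL_2(\mathbb C)$.

We have $J_a^{-1}=-J_a$. At $w=0$, the matrix $wJ_a$ has image and kernel $\ell_a$. So the trace of a product of $m\ge2$ such matrices, with cyclically adjacent indices distinct, has a pole of order exactly $m$. Consequently the orders of the eigenvalues of $\beta_w(h)$ do not depend on the $C_a$. The same holds for
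$$\sigma_z=z^{-\phi}\beta_{z^q},$$
for any fixed integer $q\ge1$.

**The leading term.** Let $N\to M$ be the covering of Theorem 0.2 for $n=2$, and let $k$ be its degree. Put $T(w,t)=\tau(N,\mathfrak s;t^\phi\beta_w)$. This is a Laurent polynomial in $w$ and $t$ whose coefficients depend polynomially on the $C_a$. We compute it on $M$, tensoring all coefficients with the $k$-dimensional representation induced from $\pi_1(N)\to H_1(N)_f$. This factor is suppressed from the notation.

The chain complex of $M$ is the cone of $C_*(S;\mathbb C^2)\to C_*(Q;\mathbb C^2)^{\oplus2}$, where a coefficient $v$ on $S_a$ is sent to $(v,J_av)$. Use the basis $C_ae_1,\ wC_ae_2$ on $S_a$. This multiplies $T$ by a power $w^j$ independent of the $C_a$. The boundary matrices become polynomial in $w$. At $w=0$ the complex splits into two summands, each the cone of
$$\bigoplus_aC_*(S_a;\ell_a)\to C_*(Q;\mathbb C^2).$$

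Decompose $Q$ along its triangles. On a copy of $P$ this cone has homology only in degree one, namely the four-dimensional space $K=\ker(\bigoplus_a\ell_a\to\mathbb C^2)$. On a triangle its homology is the line in $K$ of relations among the three adjacent $\ell_a$. Let $U$ and $W$ be the $4\times4$ matrices whose columns generate these lines for the black and the white triangles.

By the Mayer–Vietoris formula, whenever a summand is acyclic its torsion is
$$\det\begin{pmatrix}U&W\\ t\,UX&WY\end{pmatrix},$$
up to a fixed monomial and a non-zero scalar depending continuously on the $C_a$. Here $X$ and $Y$ are invertible block diagonal matrices coming from the induced representation. This determinant has degree at most $4k$ in $t$. Its coefficient of $t^{4k}$ is a unit times $(\det U\det W)^k$.

A linear functional on $\bigoplus_a\ell_a$ describes six affine lines in $(\mathbb C^2)^*$ with directions $\ell_a^\perp$. It kills the relation of a triangle exactly when the three corresponding lines are concurrent. It kills $K$ exactly when all six are concurrent. So $U$ is singular exactly when the directions $\ell_a^\perp$ are those of the six sides of a complete quadrangle, whose vertices correspond to the black triangles. The same holds for $W$ and the white triangles.

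Quadrangles modulo translations and dilations depend on five parameters. Hence $U$ and $W$ are invertible for generic $C_a$. On the other hand, a quadrangle without parallel sides gives six distinct lines for which $U$ is singular.

For generic $C_a$, and by continuity for all choices, $w^jT$ contains no negative power of $w$. Its value at $w=0$ has degree at most a fixed number $r$ in $t$, where the coefficient of $t^r$ is a non-zero multiple of $(\det U\det W)^{2k}$.

Choose $q$ larger than the difference of any two exponents of $t$ that can occur in $T$. Then $T(z^q,z^{-1})$ has pole order $qj+r$ for generic $C_a$, and strictly smaller pole order if $U$ is singular. The normalizing factor $|\det\sigma_z(c_1(\mathfrak s))|^{1/2}$ is the same in both cases. By Theorem 0.2 (2), the two families have different values of $d$. $\square$
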